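\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\cT{{\mathcal T}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\diam{{\rm diam}\,}
\title{Exact Tests for the Uniform Modulus of Continuity of Heavy-Tailed Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao's chaining theorem turns bounds on maximal moments into a uniform modulus of
continuity, at the cost of a power of $\log(1/h)$. We replace it by tests which are
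necessary and sufficient. This is done under the hypothesis of that theorem and, on
every compact metric space, under a bound on the maximal moment index or a bound of
polynomial type on the tails of the increments. Applications to stable random fields
are given.
\end{abstract}

{\sc Running head}: Exact Tests for the Uniform Modulus of Continuity\\

{\sc 2020 AMS Classification numbers}: 60G17, 60G60, 60G52.

\section{Introduction}

The uniform modulus of continuity $\omega_X(h)=\sup_{d(s,t)\le h}|X(s)-X(t)|$ of a
random field on a compact metric space $(T,d)$ is usually estimated by chaining. For
increments with exponential tails the method gives the best possible answer [see
Talagrand (1990), Kwapie\'n and Rosi\'nski (2004)]. For heavy tails, Xiao (2010),
building on K\^ono and Maejima (1991), proposed to control a low moment of the largest
increment $M_p$ at the $p$-th step of the chain. His main result, Theorem 2.1 there,
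says that the bound $\sum_{p\ge n}\E(M_p^\ga)\le K\sigma(2^{-n})^\ga$, with
$0<\ga\le1$, implies
\begin{equation}\label{Xiao}
\omega_X(h)=o\Big(\sigma(h)\big(\log(1/h)\big)^{(1+\ep)/\ga}\Big)\qquad\hbox{a.s.}
\end{equation}
It is assumed that $\sigma$ is doubling, that the rate in (\ref{Xiao}) tends to zero,
and that each point of the chain has a bounded number of neighbors.

Panigrahi, Roy and Xiao (2021) estimated the maximal moments of stationary stable fields
and inserted them in (\ref{Xiao}). For harmonizable stable fields the logarithmic factor
was lowered by other methods [Bierm\'e and Lacaux (2015), Ayache and Boutard (2017),
Ayache and Xiao (2023)]. On general metric spaces most work concerns moment conditions.
Majorizing measures suffice for boundedness [Talagrand (1990), Bednorz (2006)], and they
are necessary if $d^\eta$ is a metric for some $\eta>1$ [Bednorz (2010)]. Kr\"atschmer
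and Urusov (2023) proved H\"older continuity under polynomial bounds on the covering
numbers. Bednorz (2007) gave sufficient conditions and necessary conditions for a
modulus, but for power moments the two involve different exponents.

In this paper we decide exactly which functions $w$ are moduli for all fields in a given
heavy-tailed class. In Section 2 we keep the hypothesis of (\ref{Xiao}) and show that the
exact test is $\int_{0+}(\sigma/w)^\ga\,dw/w<\infty$. The proof is short, because the
chains are given. The rest of the paper finds the best chains on an arbitrary compact
metric space. In Section 3 we dispense with the bound on the number of neighbors and
obtain the exact test for fields with a prescribed maximal moment index; it is a series in
the entropy numbers of $T$. Section 4 contains the deepest result. There only the tails of
single increments are prescribed, by any function of polynomial type, and the exact test
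is a branched transport problem on $T$. No condition is imposed on the metric or on the
modulus. In Section 5 we express this test through majorizing measures for power tails of
index $\alpha>1$, and we show that for $\alpha$-stable fields with $\alpha<1$ the exact
test is given by minimal spanning trees.

Optimality always refers to a class of fields; an individual field may be smoother. The
letters $K$ and $c$ stand for positive finite constants whose values may change from line
to line. In Sections 3--5 they depend only on the exponents and on the tail function.

\section{An exact test under the maximal moment condition}

We write $B(t,r)$ for closed balls. A \emph{link} is a pair $e=\{s,t\}$ of distinct points
of $T$. Its length is $|e|=d(s,t)$, and $\Delta_ef=|f(s)-f(t)|$. A \emph{chain} is a finite
sequence of consecutive links. A \emph{modulus} is an increasing homeomorphism $w$ of
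$[0,\infty)$, and we always put $h_k=w^{-1}(2^{-k})$. For $D\subset T$ let
\[
\omega_f(D,h)=\sup_{e\subset D,\ |e|\le h}\Delta_ef,\qquad
\|f\|_{w,D}=\sup_{e\subset D}\frac{\Delta_ef}{w(|e|)} .
\]
We call $w$ an \emph{upper function} of $X$ if $X$ has a continuous version with
$\omega_X(h)=o(w(h))$ a.s. We say that $w$ \emph{fails} for $X$ if $\|X\|_{w,D}=\infty$
a.s.\ for some countable $D$. Since $T$ is compact, every version of $X$ then satisfies
$\limsup_{h\to0}\omega_X(h)/w(h)=\infty$ a.s.

In this section $D$ is a countable dense subset of $T$, and $E_1,E_2,\ldots$ are finite
sets of links with the following property.
\begin{itemize}
\item[(C)] Any $s,t\in D$ with $d(s,t)\le2^{-n}$, $n\ge 1$, are joined by a chain made of
at most two links from each $E_p$, $p>n$.
\end{itemize}
This follows from the chaining property (ii) in Xiao (2010), with $E_p$ the set of pairs
of neighbors in his $D_p\times D_{p-1}$. Let $M_p=\max_{e\in E_p}\Delta_eX$ and
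$\|\xi\|_\ga=(\E|\xi|^\ga)^{1/\ga}$.

\begin{theorem}\label{ThmA}
Let $\ga>0$, $\ga'=\ga\wedge1$, and let $\sigma$ be nondecreasing with $\sigma(0+)=0$.
Consider the fields $X$ which are continuous in probability and satisfy
\begin{equation}\label{HypA}
\sum_{p\ge n}\|M_p\|_\ga^{\ga'}\le K\sigma(2^{-n})^{\ga'},\qquad n\ge1 .
\end{equation}
\begin{itemize}
\item[(i)] A modulus $w$ is an upper function of every such field if
\begin{equation}\label{TestA}
\int_{0+}\Big(\frac{\sigma(h)}{w(h)}\Big)^\ga\,\frac{dw(h)}{w(h)}<\infty .
\end{equation}
\item[(ii)] Suppose $w(2h)\le Kw(h)$ and the integral diverges. Then $w$ fails for one
such field on the Cantor set. If $\sigma(h)/h^\beta$ is nonincreasing for some $\beta<1$,
it also fails for one such field on $[0,1]^N$ with the dyadic chains.
\end{itemize}
\end{theorem}

\begin{proof}
By monotonicity, (\ref{TestA}) means that $\sum_{k\ge0}(2^k\sigma(h_k))^\ga<\infty$.

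(i) If $2^{-n-1}<h\le2^{-n}$, then $\omega_X(D,h)\le2\sum_{p>n}M_p$, so
$\|\omega_X(D,h)\|_\ga\le K\sigma(h)$. Markov's inequality gives
\begin{equation}\label{BC}
\sum_{k\ge0}\P\big(\omega_X(D,h_k)>\ep2^{-k}\big)<\infty\qquad\hbox{for all }\ep>0 .
\end{equation}
By the Borel--Cantelli lemma and monotonicity, $\omega_X(D,h)=o(w(h))$ a.s. The continuous
extension from $D$ is a version of $X$, by continuity in probability.

(ii) Put $a_p=\sigma(2^{-p})^{\ga'}-\sigma(2^{-p-1})^{\ga'}$,
$I_k=\{p\ge1:h_{k+1}<2^{-p}\le h_k\}$ and $s_k^{\ga'}=\sum_{p\in I_k}a_p$. There is $q$
with $h_{k+q}\le h_k/2$. Hence, for large $k$,
\[
\big(2^k\sigma(h_{k+q})\big)^{\ga'}\le\sum_{i\ge k}2^{(k-i)\ga'}(2^is_i)^{\ga'},
\]
and Young's convolution inequality shows that $\sum_k(2^ks_k)^\ga=\infty$. Choose
$c_k\to\infty$ with $\sum_k(2^ks_k/c_k)^\ga=\infty$. Let the $\zeta_k$ be independent,
equal to $c_k2^{-k}$ with probability $1\wedge(2^ks_k/c_k)^\ga$ and to $0$ otherwise. Then
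$\|\zeta_k\|_\ga\le s_k$ and $\limsup2^k\zeta_k=\infty$ a.s. Split
$\zeta_k=\sum_{p\in I_k}\xi_p$ as follows. If $\ga>1$, take $\xi_p$ proportional to $a_p$.
If $\ga\le1$, give all of $\zeta_k$ to one index, drawn independently with probabilities
proportional to $a_p$. In both cases $\|\xi_p\|_\ga^{\ga'}\le a_p$.

On $\{0,1\}^{\mathbb N}$ let $d(s,t)=2^{-n}$, where $n$ is the length of the common initial
segment. Let $E_p$ join each sequence whose last $1$ is in place $p$ to the sequence
obtained by erasing that $1$. For $X(t)=\sum_p\xi_pt_p$ we have $M_p=\xi_p$, so
(\ref{HypA}) holds. The indicator $t$ of $I_k$ has $d(0,t)\le2h_k$ and
$X(t)-X(0)=\zeta_k$. Thus $w$ fails.

On $[0,1]^N$ take $X(t)=\sum_p\xi_p\,{\rm dist}(2^pt_1,\Z)$. Then
$M_j\le\sum_{p<j}2^{p-j+1}\xi_p$, so the sum in (\ref{HypA}) is at most
$K\sum_pa_p(1\wedge2^{(p-n)\ga'})\le K\sigma(2^{-n})^{\ga'}$. For $t_1=2^{-\min I_k}/3$ we
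have $X(t)-X(0)\ge\zeta_k/3$, and again $w$ fails.
\end{proof}

\begin{remark}
Theorem \ref{ThmA} contains (\ref{Xiao}). Let $w_0$ be the rate in (\ref{Xiao}), and define
$w(h)^{-\ga}=\int_h^{1/2}w_0(r)^{-\ga}\,dr/r$ for small $h$. Then (\ref{TestA}) holds, and
$w\le Kw_0$ because $\sigma$ is doubling. (Continuity in probability serves only to pass
from $D$ to $T$, and is needed for that step in (\ref{Xiao}) as well.) If $\sigma$ is
continuous and strictly increasing, then
\[
w=\sigma\,\big(\log(1/\sigma)\big)^{1/\ga}\big(\log\log(1/\sigma)\big)^{(1+\ep)/\ga}
\]
passes the test exactly when $\ep>0$. For $\sigma(h)=(\log1/h)^{-b}$, for instance, only
iterated logarithms are lost, for every $b>0$, whereas (\ref{Xiao}) needs $b>1/\ga$.
\end{remark}

Our later counterexamples will be assembled by the following lemma.

\begin{lemma}\label{Glue}
Let $D$ be countable and let $Y_i$ be random fields with $\sum_i|Y_i(t)|<\infty$ a.s.\ for
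each $t$, and $\sup_i\|Y_i\|_{w,D}=\infty$ a.s. Let the $U_i$ be independent, uniform on
$[0,1]$, and independent of the fields. Then $w$ fails for $X=\sum_iU_iY_i$.
\end{lemma}

\begin{proof}
Condition on the fields $Y_i$. Given $b>0$, choose $i$ and $e\subset D$ with
$\Delta_eY_i\ge b\,w(|e|)$. Given also $U_j$, $j\ne i$, the inequality $\|X\|_{w,D}\le a$
confines $U_i$ to an interval of length $2a/b$. Let $b\to\infty$ and then $a\to\infty$.
\end{proof}

\section{Maximal moment index on an arbitrary metric space}

Xiao (2010, Section 3) measures the dependence among normalized increments by the growth
exponent of their maximal moments. On a space with no preferred chains, the natural form
of this condition is
\begin{equation}\label{HypB}
\E\Big(\max_{e\in A}\Big(\frac{\Delta_eX}{|e|}\Big)^\ga\Big)\le(\#A)^\theta
\qquad\hbox{for every finite set $A$ of links.}
\end{equation}
Let $\ep_n$ be the infimum of the $r$ such that $T$ is covered by $n$ balls of radius $r$.

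\begin{theorem}\label{ThmB}
Let $T$ be an infinite compact metric space, $\ga\in(0,1]$ and $\theta\in(0,1)$. Let $w$ be
a modulus such that $h/w(h)$ is nondecreasing. If
\begin{equation}\label{TestB}
\sum_{n\ge1}n^{\theta-1}\Big(\frac{\ep_n}{w(\ep_n)}\Big)^\ga<\infty,
\end{equation}
then $w$ is an upper function of every field satisfying (\ref{HypB}). Otherwise $w$ fails
for one such field.
\end{theorem}

We call a set \emph{$r$-separated} if its mutual distances exceed $r$. An \emph{$r$-net} is
a maximal $r$-separated subset. The difficulty is that an $r$-net with $n$ points may
contain about $n^2$ links of length comparable to $r$. The next lemma replaces them by
$O(n)$ links, by moving up in scale until the growth of balls slows down. A lemma of
Talagrand (2014, Appendix B), used by Kr\"atschmer and Urusov (2023), does this at the cost
of a factor $\log n$ in length. A stopping scale similar to ours appears in Bednorz (2007).

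\begin{lemma}\label{Sparse}
Let $Z\subset T$ be finite, $\rho>0$ and $\Lambda>1$. There are sets $E_0,E_1,\ldots$ of
links in $Z$ such that $\#E_j\le2\Lambda^{3-j}\#Z$, the links of $E_j$ have length at most
$9\cdot4^j\rho$, and any $s,t\in Z$ with $d(s,t)\le\rho$ are joined by a chain made of at
most three links from each $E_j$.
\end{lemma}

\begin{proof}
Take $\rho=1$ and put $v(x,i)=\#(Z\cap B(x,4^i))$. Call $x\in Z$ \emph{$j$-rich} if
$v(x,i)\ge\Lambda^{i-1}$ for $0\le i\le j$. Every point is $1$-rich. Let $Z_{-1}=Z$, and for
$j\ge0$ let $Z_j$ be a $2\cdot4^j$-net of the $j$-rich points. The balls $B(x,4^j)$,
$x\in Z_j$, are disjoint, so $\#Z_j\le\Lambda^{1-j}\#Z$. When $Z_j$ is nonempty, let $\pi_j$
be a nearest point map onto it. Put in $E_j$ the links $\{x,\pi_jx\}$, $x\in Z_{j-1}$, of
length at most $3\cdot4^j$. Also, for each $x\in Z_j$ such that $Z_j\cap B(x,9\cdot4^j)$ has
at most $\Lambda^2$ points, put in $E_j$ the links from $x$ to these points. The bounds on
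number and length are clear.

Let $d(s,t)\le1$, and let $J\ge0$ be the largest integer such that $s$ and $t$ are both
$(J+1)$-rich. Put $s_{-1}=s$ and $s_j=\pi_js_{j-1}$ for $0\le j\le J$, and likewise for
$t$. Since $d(s,Z_j)\le2\cdot4^j$, induction gives $d(s_{j-1},s_j)\le3\cdot4^j$ and
$d(s,s_j)\le4^{j+1}$. Hence $d(s_J,t_J)\le9\cdot4^J$. One of the two points, say $s$, has
$v(s,J+2)<\Lambda^{J+1}$. The balls $B(y,4^J)$ with $y\in Z_J\cap B(s_J,9\cdot4^J)$ are
disjoint, lie in $B(s,4^{J+2})$, and contain at least $\Lambda^{J-1}$ points of $Z$ each. So
there are at most $\Lambda^2$ of them. Thus $s_J=t_J$ or $\{s_J,t_J\}\in E_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Put $b_m=\ep_{2^m}/w(\ep_{2^m})$. By monotonicity, (\ref{TestB}) means that
$\sum_m2^{m\theta}b_m^\ga<\infty$.

Suppose the series converges. Take nested $2^{-j}$-nets $Z_j$ of $T$, $j\in\Z$, and put
$n_j=\#Z_j$ and $D=\bigcup_jZ_j$. For $s\in D$, successive nearest point projections give
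$s_j\in Z_j$ with $d(s,s_j)\le2^{1-j}$. Let $Z_j'$ be the set of points of $Z_j$ within
$5\cdot2^{-j}$ of another point of $Z_j$. Distinct points of $Z_j'\cap Z_{j-4}$ have
distinct such neighbors, all outside $Z_{j-4}$. Hence $\#Z_j'\le2(n_j-n_{j-4})$. Apply
Lemma \ref{Sparse} to $Z_j'$, with $\rho=5\cdot2^{-j}$ and $\Lambda^\theta=8^\ga$, to get
sets $E_{j,i}$, $i\ge0$. Add to $E_{j,0}$ the $n_j-n_{j-1}$ links of the projection from
$Z_j$ to $Z_{j-1}$. For $m\ge0$ let $I_m=\{j:2^m<n_j\le2^{m+1}\}$ and
\[
V_m=\sum_{i\ge0}4^i\max\Big\{\frac{\Delta_eX}{|e|}:\ e\in\bigcup_{j\in I_m}E_{j,i}\Big\}.
\]
The union has at most $K\Lambda^{-i}2^m$ links, so $\E(V_m^\ga)\le K2^{m\theta}$ by
(\ref{HypB}). Therefore $\sum_mb_mV_m<\infty$ a.s.

If $j\in I_m$, then $\ep_{2^m}\ge2^{-j-1}$, so $2^{-j-1}\le b_mw(2^{-j-1})$. Let $s,t\in D$
and $2^{-j_0-1}<d(s,t)\le2^{-j_0}$ with $j_0\in I_{m_0}$. Since
$d(s_{j_0},t_{j_0})\le5\cdot2^{-j_0}$,
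\[
|X(s)-X(t)|\le K\sum_{m\ge m_0}V_m\sum_{j\in I_m,\ j\ge j_0}2^{-j}
\le K\,w(d(s,t))\sum_{m\ge m_0}b_mV_m .
\]
As $d(s,t)\to0$ we have $m_0\to\infty$. Thus $w$ is an upper function.

Suppose the series diverges. For each $m\ge0$ choose, by repeatedly taking a farthest
point, $2^m+1$ points at mutual distances at least $\ep_{2^m}$. For each such point $x$ let
$\rho_x$ be the distance to the nearest other one. The $1$-Lipschitz functions
$(\rho_x/2-d(x,\cdot))_+$ are positive on disjoint sets. Each has
$\|\cdot\|_{w,D}\ge b_m/2$, where $D$ now consists of all the chosen points. Let
$\varphi_m$ be one of these functions, drawn uniformly. Choose $c_m\to\infty$ with
$\sum_m2^{m\theta}(b_m/c_m)^\ga=\infty$. Let $\zeta_m$ equal $c_m/b_m$ with probability
$1\wedge2^{m\theta}(b_m/c_m)^\ga$ and $0$ otherwise, all choices being independent. Fix
$t_0\in T$ and put $Y_m=\zeta_m(\varphi_m-\varphi_m(t_0))$. Then
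$\sup_m\|Y_m\|_{w,D}=\infty$ a.s. If $\#A=n$, then
\[
\sum_m\E\Big(\max_{e\in A}\Big(\frac{\Delta_eY_m}{|e|}\Big)^\ga\Big)
\le\sum_m2^{m\theta}\big(1\wedge2n2^{-m}\big)\le Kn^\theta .
\]
So Lemma \ref{Glue} applies, and a constant multiple of $\sum_mU_mY_m$ satisfies
(\ref{HypB}).
\end{proof}

\section{Random fields with heavy-tailed increments}

We now assume nothing about dependence. Let $\tau$ be a decreasing homeomorphism of
$(0,\infty)$ such that, for some $K_1\ge1$ and $0<\beta_1\le\beta_2$,
\begin{equation}\label{Poly}
K_1^{-1}\lambda^{-\beta_2}\le\frac{\tau(\lambda a)}{\tau(a)}\le K_1\lambda^{-\beta_1},
\qquad a>0,\ \lambda\ge1 .
\end{equation}
Every regularly varying tail of negative index is comparable on $[1,\infty)$ to such a
function. We consider the fields with
\begin{equation}\label{HypC}
\P\big(\Delta_eX>a|e|\big)\le\tau(a)\qquad\hbox{for all links $e$ and all $a>0$.}
\end{equation}
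For a level $u>0$, define the cost of carrying mass $z$ over a link of length $r$ by
\begin{equation}\label{G}
G_u(z,r)=\int_0^1\min\{z,\tau(uv/r)\}\,dv=\int_0^z\min\{1,r\tau^{-1}(y)/u\}\,dy .
\end{equation}
The two integrals are the area of the same region. The function $G_u$ is nondecreasing,
concave and subadditive in $z$ and in $r$, nonincreasing in $u$, and at most $z$.

A \emph{demand} is a finitely supported measure $\mu$ on the set of links, and $|\mu|$ is
its mass. A \emph{routing} of $\mu$ divides the mass of each $\{s,t\}$ among finitely many
chains from $s$ to $t$. The \emph{load} $z_e$ is the total mass of the chains containing
$e$, and the \emph{cost} of the routing is $\sum_eG_u(z_e,|e|)$. Concavity rewards chains
for sharing links, as in the branched transport of Gilbert (1967) and Xia (2003). The
routing by direct links costs at most $|\mu|$. We call $\mu$ \emph{$u$-rigid} if no routing
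costs less than $|\mu|$. By subadditivity, the restriction of a $u$-rigid demand to any set
of links is $u$-rigid. Put
\[
S(h,u)=\sup\big\{|\mu|:\ \mu\hbox{ is a $u$-rigid demand on links of length at most }h\big\}.
\]
This deterministic quantity depends only on $(T,d)$ and $\tau$.

\begin{theorem}\label{ThmC}
Let $(T,d)$ be any compact metric space and let $\tau$ satisfy (\ref{Poly}).
\begin{itemize}
\item[(i)] For all $h,u>0$, with the supremum over fields satisfying (\ref{HypC}) and over
finite sets $F\subset T$,
\[
c\,\big(1\wedge S(h,u)\big)\le\sup_{X,F}\P\big(\omega_X(F,h)\ge u\big)\le1\wedge S(h,u).
\]
\item[(ii)] Let $w$ be any modulus. If
\begin{equation}\label{TestC}
\sum_{k\ge0}S(h_k,2^{-k})<\infty,
\end{equation}
then $w$ is an upper function of every field satisfying (\ref{HypC}). Otherwise $w$ fails
for one such field.
\end{itemize}
\end{theorem}

The upper bounds follow from Lemma \ref{Select}. For the lower bounds we build a routing
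whose cost is controlled by the spanning trees of certain random sets. For a rigid demand
these trees must be long, and we convert their length into oscillations of a field.

\subsection{Routings}

Call a finite measure $\m$ on $\R^T$ \emph{admissible} if $\m(\Delta_ef>a|e|)\le\tau(a)$
for all $e$ and $a$. The first lemma adapts Fernique's use of the law of a maximizer [see
Fernique (1975), Bednorz (2012)].

\begin{lemma}\label{Select}
Let $\m$ be admissible and let $\cP$ be a finite set of links. Then $\cP$ carries a
$u$-rigid demand of mass $\m(\max_{\pi\in\cP}\Delta_\pi f\ge u)$.
\end{lemma}

\begin{proof}
Partition this event into sets $\Omega_\pi\subset\{\Delta_\pi f\ge u\}$, and put
$\mu(\pi)=\m(\Omega_\pi)$. Fix a routing. Let $\chi_e$ equal, on $\Omega_\pi$, the fraction
of $\mu(\pi)$ sent through $e$, and let it vanish elsewhere. Then $0\le\chi_e\le1$ and
$\int\chi_e\,d\m=z_e$. By the triangle inequality, $\sum_e\chi_e\min\{1,\Delta_ef/u\}\ge1$
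a.e.\ on the event. Hence
\[
|\mu|\le\sum_e\int_0^1\!\!\int\chi_e\,1\{\Delta_ef>uv\}\,d\m\,dv\le\sum_eG_u(z_e,|e|).
\qedhere
\]
\end{proof}

The \emph{$r$-components} of a set $A$ are its classes of points joined by chains in $A$
with links of length at most $r$. Let $n(A,r)$ be their number, and put
\[
L(A,b)=\int_0^bn(A,r)\,dr,\qquad\lambda_l=\tau^{-1}(2^l),\qquad b_l=u/\lambda_l
\quad(l\in\Z).
\]
The next lemma combines the random merging of Gupta, Kumar and Roughgarden (2003) with the
lazy updating of Steiner trees of Imase and Waxman (1991). Reusing old links avoids a
logarithmic loss when $\tau(a)$ is close to $1/a$.

\begin{lemma}\label{Merge}
Let $V$ be a finite metric space and $o\in V$. Place finitely many packets of mass
$2^{l_0}$ on $V\setminus\{o\}$, with total mass $\mu'(x)$ at $x$. On a finite probability
space there are sets $A_l\subset V\setminus\{o\}$, $l\ge l_0$, empty for large $l$, and
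chains leading each packet to $o$, such that $2^l\,\P(x\in A_l)\le\mu'(x)$ and
\[
\sum_eG_u(z_e,|e|)\le K\sum_{l\ge l_0}\frac{2^l}{b_l}\int_0^{b_l}
\big(n(A_l\cup\{o\},r)-1\big)\,dr+2^{l_0+1}\#V .
\]
\end{lemma}

\begin{proof}
Put $\psi_l(r)=G_u(2^l,r)$ and $\Psi_l(E)=\sum_{e\in E}\psi_l(|e|)$. The function $\psi_l$
equals $2^l$ on $[b_l,\infty)$, and by (\ref{G})
\begin{equation}\label{Incr}
\psi_{l+1}(r)-\psi_l(r)\le2^l(r\wedge b_l)/b_l .
\end{equation}
For $r\le b_l$ we have $\psi_l(r)\ge\tau(u/r)$. A change of variable and (\ref{Poly}) give,
for $\eta<1$,
$\psi_l(\eta r)\le\eta\psi_l(r)+K_1\eta\,\tau(u/r)\int_1^{1/\eta}v^{-\beta_1}dv$. So we can
fix $\eta\in(0,1)$, depending only on $\tau$, such that
\begin{equation}\label{Half}
\psi_l(\eta r)<\psi_l(r)/2,\qquad0<r\le b_l .
\end{equation}

At stage $l$ all remaining packets have mass $2^l$, and $A_l$ is the set of their
positions. Call the points of $A_l\cup\{o\}$ terminals. Among the trees in $V$ containing
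the terminals, let $\cT_l$ minimize $\Psi_l(\cT)+\Psi_l(\cT\setminus\cT_{l-1})$, where
$\cT_{l_0-1}=\emptyset$. If the number of packets is odd, add a dummy at $o$. Pair the
packets so that the connecting paths in $\cT_l$ share no link; a pairing with the fewest
links in total has this property. The partner of the dummy goes to $o$ and is removed. In
each other pair one packet, chosen by a fair coin, moves to the other and merges with it.
The expected mass at each point does not increase, so $2^l\,\P(x\in A_l)\le\mu'(x)$.

A link whose last appearance is in $\cT_{l-1}$ has load at most $2^l$. For $l>l_0$ the tree
$\cT_{l-1}$ competes at stage $l$, so
$\Psi_l(\cT_l\setminus\cT_{l-1})\le\Psi_l(\cT_{l-1})-\Psi_l(\cT_l)$. Summation by parts and
(\ref{Incr}) now give
\begin{equation}\label{Tele}
\begin{split}
\sum_eG_u(z_e,|e|)&\le\sum_{l>l_0}\Psi_l(\cT_{l-1}\setminus\cT_l)
\le2\sum_{l>l_0}\big[\Psi_l(\cT_{l-1})-\Psi_l(\cT_l)\big]\\
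&\le2^{l_0+1}\#V+2\sum_{l\ge l_0}\frac{2^l}{b_l}\sum_{e\in\cT_l}(|e|\wedge b_l).
\end{split}
\end{equation}

It remains to bound the inner sum. All leaves of $\cT_l$ are terminals. Cut $\cT_l$ into
paths $P$ at the terminals and at the vertices of degree at least three. Put
$\ell(P)=\sum_{e\in P}(|e|\wedge b_l)$. Removing $P$ splits the terminals into two classes,
at distance $\rho(P)$, say. We may replace $P$ by a shortest link between them, so
minimality gives $\Psi_l(P)\le2\psi_l(\rho(P))$. By concavity, $\Psi_l(P)$ is at least
$2^l\ell(P)/b_l$ and at least $\psi_l(\ell(P))$. The first bound gives $\ell(P)\le2b_l$.
The second and (\ref{Half}) then give $\rho(P)>\eta\ell(P)/2$. So
$\ell(P)\le K_2(\rho(P)\wedge b_l)$ with $K_2=2/\eta$.

Suppose that $j\ge1$ paths have $\ell(P)>K_2r$. Then $r<b_l$, and none of these paths
splits an $r$-component of the terminals. Removing them leaves $j+1$ subtrees, of which
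$i\le n(A_l\cup\{o\},r)$ contain terminals. Each of the others meets at least three removed
paths. Hence $2j\ge i+3(j+1-i)$, and so $j\le2(i-1)$. Integrating over $r$, we get
$\sum_P\ell(P)\le2K_2\int_0^{b_l}(n(A_l\cup\{o\},r)-1)\,dr$. Insert this in (\ref{Tele}).
\end{proof}

\begin{proposition}\label{Long}
Let $\mu\ne0$ be a $u$-rigid demand on links of length at most $450R$ in a finite set $W$.
There are a measure $\nu$ on $W$ with $|\nu|\ge|\mu|$ and random sets $A_l\subset W$ on a
finite probability space, empty for all but finitely many $l\in\Z$, such that
\begin{equation}\label{Value}
2^l\,\P(x\in A_l)\le\nu(x),\qquad
\frac1u\sum_l2^l\lambda_l\,\E L(A_l,b_l\wedge R)\ge c\,|\nu| .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be an $R$-net of $W$. We first note that any demand of mass at most $|\mu|$ on
links in $Z$ of length at most $458R$ has a routing of cost at most
\begin{equation}\label{Top}
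|\mu|/4+K\tau(u/R)\,\#Z .
\end{equation}
To see this, use Lemma \ref{Sparse} with $\Lambda=2\cdot8^{\beta_2}$. On $E_j$ apply the
bound $G_u(z,r)\le vz+\tau(uv/r)$ with $v=2^{-j}/24$. The first terms add up to at most
$|\mu|/4$. By (\ref{Poly}), each second term is at most $K8^{j\beta_2}\tau(u/R)$.

Cut the mass of each link into units of mass $2^{l_0}$, and route the remainders directly,
at a cost of at most $2^{l_0}(\#W)^2$. Each unit puts a packet at each of its two ends.
Apply Lemma \ref{Merge} to $V=W\cup\{o\}$, with the metric $\bar d=d\wedge R$ on $W$ and
$\bar d(x,o)=R$. Let $\Xi$ be the cost of the resulting chains, and let $H$ be the left
side of the second inequality in (\ref{Value}) for the resulting sets. Then
$\E\,\Xi\le KH+2^{l_0+1}\#V$.

These chains may wander far, so we interrupt them. Erase their loops, and mark each link
$e$ of $V$ independently with probability $\bar d(e)/R$. Links of $\bar d$-length $R$,
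among them all links to $o$, are always marked. A packet follows its chain until the next
link is marked, and then jumps to a nearest point of $Z$. By concavity, the expected cost
of the jumps caused by $e$ is at most
$2(\bar d(e)/R)\,G_u(z_e,R)\le2G_u(z_e,\bar d(e))$. A packet travels more than $3R$ before
its jump with probability at most $\exp(-3)<1/20$. If this happens to either packet of a
unit, we route that unit directly instead. For each other unit the two packets arrive in
$Z$ within $458R$ of each other, and we join them as in (\ref{Top}). We have built a random
routing of $\mu$, so rigidity gives
\[
|\mu|\le3\,\E\,\Xi+|\mu|/10+|\mu|/4+K\tau(u/R)\,\#Z+2^{l_0}(\#W)^2 .
\]
For $l_0$ sufficiently negative it follows that $|\mu|\le K\max\{H,\tau(u/R)\,\#Z\}$.

Let $\nu_0(x)$ be the $\mu$-mass of the links containing $x$, so that $|\nu_0|=2|\mu|$. If
the maximum is $H$, take $\nu=\nu_0$ and the sets above. Otherwise choose $l$ with
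$2^l\le\tau(u/R)<2^{l+1}$. Take $A_l=Z$, all other sets empty, and
$\nu=\nu_0+2^l\sum_{x\in Z}\delta_x$. Then $b_l\le R$ and $L(Z,b_l)=b_l\,\#Z$, and
(\ref{Value}) holds again.
\end{proof}

\subsection{Construction of extremal fields}

We surround the clusters of a finite set by disjoint moats, as in the primal--dual method
for Steiner trees [see Goemans and Williamson (1995)]. Let $A\subset T$ be finite and
$b>0$. Choose nested sets $A^0\subset A^1\subset\cdots$ such that $A^j$ has exactly one
point in each $b4^{-j}$-component of $A$. If $x$ first appears in $A^j$, put $r_x=b4^{-j}$,
let $\Gamma_x$ be the $r_x$-component of $x$, and put
\[
d_x(t)=d(t,\Gamma_x),\qquad J_x=[r_x/4,\,r_x/3].
\]
We say that a ball with center $t$ and radius $\ep$ \emph{touches} $x$ if
$[d_x(t)-\ep,\,d_x(t)+\ep]$ meets $J_x$.

\begin{lemma}\label{Moats}
Put $L=L(A,b)$.
\begin{itemize}
\item[(i)] The sum of $r_x$ over the $x$ with $\diam\Gamma_x\le12b$ is at least $L/8$. A
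$b$-net of $A$ has at most $2L/b$ points.
\item[(ii)] A ball of radius $\ep$ touches at most one $x$ with $r_x\ge12\ep$. If $A$ is
$48\ep$-separated, it touches at most one $x$ altogether.
\item[(iii)] For each $t$, the points $x$ with $d_x(t)\le r_x/2$ have distinct radii $r_x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\Sigma=\sum_{j\ge0}b4^{-j}\#A^j$ we have $L\le3\Sigma$ and
$\sum_xr_x=3\Sigma/4$. So $\sum_xr_x\ge L/4$. By Kruskal's algorithm, $L$ is $b\,n(A,b)$
plus the total length of the links of length at most $b$ in a minimal spanning tree of $A$,
and every $r$-component spans a subtree. So, for each $j$, at most $L/(12b)$ components
have diameter above $12b$. Their radii add up to at most $L/9$, and $1/4-1/9>1/8$. A tour
around a tree of length $\ell$ shows that it has at most $\max\{1,2\ell/b\}$ points of a
$b$-net. This gives the second claim.

(iii) Distinct $r$-components are more than $r$ apart.

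(ii) If $B(t,\ep)$ touches $x$ and $r_x\ge12\ep$, then
$d(t,A)=d_x(t)\in[r_x/6,\,5r_x/12]$. This determines $r_x$, and then $x$ by (iii). Now let
$A$ be $48\ep$-separated. If $b\ge12\ep$, all radii are at least $12\ep$. If $b<12\ep$,
then $\Gamma_x=\{x\}$ for all $x$, and touching forces $d(t,x)\le5\ep$.
\end{proof}

We also use the following fact. If $C$ is an $h$-component of a compact set and $x\in C$,
then there is $x^*\in C$ with
\begin{equation}\label{Partner}
d(x,x^*)\ge\tfrac12\,(h\wedge\diam C)
\end{equation}
which is joined to $x$ by at most two links in $C$ of length at most $h$. Indeed, if
$C\subset B(x,h/2)$, take a farthest point. Otherwise take the first point outside this
ball on a chain from $x$ with links of length at most $h$.

\begin{proposition}\label{Build}
Let $F\subset T$ be finite, and let $\cK$ be a finite set of integers with gaps at least
$12$. For $k\in\cK$ let $W_k\subset F$, and let $\mu_k$ be a $2^{-k}$-rigid demand on links
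in $W_k$, each of length at most $3h_k$ and contained in an $h_k$-component of $F$. Suppose
that $W_k$ is $h_{k'}$-separated whenever $k<k'$ are in $\cK$. Then there is an admissible
measure $\m$ with $|\m|\ge c\sum_k|\mu_k|$ such that $\m$-almost every $f$ satisfies
$\omega_f(F,h_k)\ge c\,2^{-k}$ for some $k\in\cK$.
\end{proposition}

\begin{proof}
\emph{Step 1: the building blocks.} For each $k$ and each $h_k$-component $C$ of $F$ charged
by $\mu_k$, apply Proposition \ref{Long} to the restriction of $\mu_k$, with $u=2^{-k}$ and
$R=(h_k\wedge\diam C)/150$. We get random sets $A_{k,C,l}\subset W_k\cap C$. Construct their
moats with $b=(2^{-k}/\lambda_l)\wedge R$. Let $L_{k,l}=\sum_CL(A_{k,C,l},b)$, and let
$\nu_k$ be the sum over $C$ of the measures $\nu$. Thus $|\nu_k|\ge|\mu_k|$ and
\begin{equation}\label{ValueK}
2^k\sum_l2^l\lambda_l\,\E L_{k,l}\ge c\,|\nu_k| .
\end{equation}
Different components are more than $h_k$ apart. Hence, for fixed $k$ and $l$, Lemma
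\ref{Moats} (ii) with $\ep\le h_k/50$, and also (iii), hold for all $C$ jointly.

Let ${\mathcal B}_{k,l}$ consist of the balls $B(y,3b)$, where $y$ runs through a $b$-net of
$A_{k,C,l}$ and $C$ varies. Their radii are at most $h_k/50$ and add up to at most
$6L_{k,l}$. Let $x\in A_{k,C,l}$ with $\diam\Gamma_x\le12b$. For every ball
$B(y,\ep)\in{\mathcal B}_{k',l}$ with $k'>k$, remove $[d_x(y)-\ep,\,d_x(y)+\ep]$ from
$J_x$. Call the remaining set $J_x'$, and put
\[
\varphi_{k,l,x}(t)={\rm Leb}\big(J_x'\cap[d_x(t),\infty)\big),\qquad t\in T .
\]
For all other $x$ put $\varphi_{k,l,x}=0$. These functions are $1$-Lipschitz and bounded by
$r_x/12$, and they vanish at the point $x^*\in C$ of (\ref{Partner}).

By Lemma \ref{Moats} (ii), each ball of ${\mathcal B}_{k',l}$ shortens at most one interval
of level $k$. With Lemma \ref{Moats} (i), this gives
$\sum_x\varphi_{k,l,x}(x)\ge L_{k,l}/96-12\sum_{k'>k}L_{k',l}$. Since the gaps of $\cK$ are
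at least $12$,
\begin{equation}\label{Height}
\sum_k2^k\sum_x\varphi_{k,l,x}(x)\ge\Big(\frac1{96}-\frac{12}{4095}\Big)\sum_k2^kL_{k,l}
\ge\frac1{150}\sum_k2^kL_{k,l}.
\end{equation}

\emph{Step 2: few blocks vary on a given link.} We claim that, for every $l$, every link
$e=\{s,t\}$ and every $\eta\in(0,1]$,
\begin{equation}\label{Count}
\#\big\{(k,x):\ \Delta_e\varphi_{k,l,x}>\eta|e|\big\}\le3+\log_2(1/\eta).
\end{equation}
Consider first the pairs $(k,x)$ with $r_x\ge12|e|$. For these $B(s,|e|)$ touches $x$, so
there is at most one for each $k$. If there is one at level $k'$, then $s$ and $t$ lie in
one ball of ${\mathcal B}_{k',l}$, and so $\Delta_e\varphi_{k,l,x}=0$ for all $k<k'$ and all
$x$. Thus there is at most one such pair.

The other pairs have $12\eta|e|<r_x<12|e|$, and their functions are positive at $s$ or at
$t$. It suffices to show that two functions which are positive at the same point $s$ have
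radii in ratio at least $4$. For equal levels this is Lemma \ref{Moats} (iii). Let the
pairs be $(k,x)$ and $(k',x')$ with $k<k'$. Then $d(s,y)\le4b'/3$ for some ball
$B(y,3b')\in{\mathcal B}_{k',l}$ with $b'\ge r_{x'}$. If $r_x<4r_{x'}$, then
$d_x(y)\le r_x/3+4b'/3<3b'$. The removed interval would then contain
$[0,3b']\supset J_x$, which is impossible. This proves (\ref{Count}).

\emph{Step 3: the measure.} Fix $(k,x)$ with $\nu_k(x)>0$. Let $g_l$, $l\in\Z$, be
independent random functions, where $g_l$ takes each nonzero value $g$ with probability
\[
2^l\,\P(\lambda_l\varphi_{k,l,x}=g)/\nu_k(x)
\]
and is zero otherwise. These probabilities add up to at most one, by (\ref{Value}). We have
$0\le g_l(x)\le2^{-k}$ and $g_l(x^*)=0$. Let $\kappa\in(0,1]$. Going through the indices in
order, form disjoint groups, closing a group as soon as the sum of its values $g_l(x)$
reaches $\kappa2^{-k}$. There are at least $(2^k\sum_lg_l(x)-\kappa)/2$ complete groups.
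The sum $f$ of the functions in a complete group has $f(x)-f(x^*)\ge\kappa2^{-k}$, so
$\omega_f(F,h_k)\ge\kappa2^{-k-1}$. Define
\[
\m(\cdot)=\sum_{k,x}\nu_k(x)\,\E\,\#\{\hbox{complete groups of $(k,x)$ whose sum lies in }\cdot\,\}.
\]
By (\ref{Height}) and (\ref{ValueK}), $2|\m|\ge(c/150-\kappa)\sum_k|\nu_k|$. For a small
constant $\kappa$ this is the required bound on the mass.

To bound the tails, note that (\ref{Poly}) gives
$c\,2^{i/\beta_2}\le\lambda_{l-i}/\lambda_l\le K2^{i/\beta_1}$ for $i\ge0$. Given $a>0$,
choose $j$ with $2^{j-1}<\tau(a)\le2^j$. Then $\lambda_j\le a$ and
$\sum_{l\ge j}\Delta_eg_l\le K_3a|e|$. A group with $\Delta_ef>(K_3+1)a|e|$ must therefore
contain an index $j-i$, $i\ge1$, with $\Delta_eg_{j-i}>2^{-i}\lambda_j|e|$. The groups are
disjoint, so (\ref{Count}) with $\eta=2^{-i}\lambda_j/\lambda_{j-i}$ yields
\[
\m\big(\Delta_ef>(K_3+1)a|e|\big)\le K\sum_{i\ge1}i\,2^{j-i}\le K\tau(a).
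\]
By (\ref{Poly}), a constant multiple of $\m$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
For a finite set $\cP$ of links, let $Q(\cP,u)$ be the supremum of
$\m(\max_{e\in\cP}\Delta_ef\ge u)$ over admissible $\m$. It is finite. Multiplying the
functions and the measure by constants, we see from (\ref{Poly}) that
\begin{equation}\label{Scale}
K_1^{-1}\lambda^{-\beta_2}Q(\cP,u)\le Q(\cP,\lambda u)\le K_1\lambda^{-\beta_1}Q(\cP,u),
\qquad\lambda\ge1 .
\end{equation}
Write $Q_F(h,u)$ when $\cP$ consists of the links in $F$ of length at most $h$. This
increases with $F$. We claim that
\begin{equation}\label{QS}
c\,S(h,u)\le\sup_FQ_F(h,u)\le S(h,u).
\end{equation}
The upper bound is Lemma \ref{Select}. For the lower bound, choose $k$ with
$u/2<2^{-k}\le u$ and a modulus with $h_k=h$. A $u$-rigid demand is $2^{-k}$-rigid, so we
may apply Proposition \ref{Build} with $\cK=\{k\}$, and then (\ref{Scale}).

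Restrict an admissible measure to $\{\omega_f(F,h)\ge u\}$. If its mass exceeds one,
normalize it; otherwise add an atom at the zero function. The result is the law of a field
satisfying (\ref{HypC}). So (\ref{QS}) proves (i). If (\ref{TestC}) holds, then
(\ref{Scale}) and (\ref{QS}) give (\ref{BC}) for every countable $D$, and $w$ is an upper
function.

Suppose that (\ref{TestC}) does not hold. Fix $q\ge12$ with
$K_1(2^q/3)^{-\beta_1}\le1/2$. For a finite set $F$ put $Q_k=Q_F(h_k,2^{-k})$, which
vanishes for large $k$. By (\ref{QS}), $\sum_{k\ge0}Q_k$ is arbitrarily large for suitable
$F$. Let $W_k$ be an $h_{k+q}$-net of $F$. Let $\cP_k$ consist of the links in $W_k$ which
have length at most $3h_k$ and lie in an $h_k$-component of $F$. Projection onto $W_k$
shows that
\[
\omega_f(F,h_k)\le2\,\omega_f(F,h_{k+q})+\max_{e\in\cP_k}\Delta_ef .
\]
Hence $Q_k\le\frac12Q_{k+q}+KQ(\cP_k,2^{-k})$ by (\ref{Scale}), and so
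$\sum_{k\ge0}Q_k\le K\sum_{k\ge0}Q(\cP_k,2^{-k})$. By Lemma \ref{Select}, $\cP_k$ carries a
$2^{-k}$-rigid demand of mass at least $Q(\cP_k,2^{-k})/2$. Apply Proposition \ref{Build}
to the best residue class of $k$ modulo $q$. We obtain admissible measures of arbitrarily
large mass, carried by functions with $\|f\|_{w,F}\ge c$.

Normalize such a measure, multiply the functions by a constant, and subtract their value at
a fixed point $t_0$. By (\ref{Poly}) we get, for each $i\ge1$, a finite set $F_i$ and a
field $Y_i$ with $Y_i(t_0)=0$ such that
\[
\|Y_i\|_{w,F_i}\ge i\quad\hbox{a.s.},\qquad
\P\big(\Delta_eY_i>2^{-i}a|e|\big)\le2^{-i}\tau(a)\quad\hbox{for all $e$ and $a$.}
\]
By the Borel--Cantelli lemma, $\sum_i|Y_i(t)|<\infty$ a.s.\ for each $t$. The field
$\sum_iU_iY_i$ of Lemma \ref{Glue} satisfies (\ref{HypC}), and $w$ fails for it.
\end{proof}

\section{Applications to power tails and stable random fields}

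For $\tau(a)=a^{-\alpha}$ we have $G_u(z,r)=u^{-\alpha}G_1(u^\alpha z,r)$. Hence
$S(h,u)=(\sigma_\alpha(h)/u)^\alpha$, where $\sigma_\alpha(h)=S(h,1)^{1/\alpha}$. The exact
test (\ref{TestC}) becomes
\begin{equation}\label{TestP}
\sum_{k\ge0}\big(2^k\sigma_\alpha(h_k)\big)^\alpha<\infty,
\end{equation}
which is the series form of (\ref{TestA}) with $\sigma=\sigma_\alpha$ and $\ga=\alpha$. By
Theorem \ref{ThmC} (i), $\sigma_\alpha$ is the best rate that any choice of chains can
deliver. In particular, (\ref{TestP}) makes $w$ an upper function of every symmetric
$\alpha$-stable (S$\alpha$S) field for which $X(s)-X(t)$ has scale parameter at most
$d(s,t)$. For $1\le\alpha<2$ we do not claim that the counterexamples can be taken stable.
For $\alpha=1$ we leave $\sigma_1$ in its transport form, with cost $z$ for $z\le r$ and
$r+r\log(z/r)$ for $z\ge r$. The other indices admit simpler descriptions.

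\subsection{Power tails of index $\alpha>1$}

Put $R_h(t)=h\wedge\diam C$, where $C$ is the $h$-component of $T$ containing $t$. For
probability measures $\nu$ on $T$ let
\[
I_\nu(t)=\int_0^{R_h(t)}\nu(B(t,r))^{-1/\alpha}\,dr,\qquad
\cM(h)=\inf_\nu\,\sup_{t\in T}I_\nu(t).
\]

\begin{proposition}\label{MM}
If $\alpha>1$, then $c\,\cM(h)\le\sigma_\alpha(h)\le K\cM(h)$ for all $h>0$.
\end{proposition}

The radii and the test functions below are of the kind used by Talagrand (1990) and Bednorz
(2006, 2007). The minimax step goes back to Fernique (1975).

\begin{proof}
Let $\sup_tI_\nu(t)\le M/2$. Let $\mu\ne0$ be a $1$-rigid demand on links of length at most
$h$ in one $h$-component $C$, and put $R=h\wedge\diam C$. For the upper bound it suffices
to show that $|\mu|\le KM^\alpha\nu(C)$. Let $W$ be the set of ends of these links, and let
$\nu'$ be the image of $\nu|_C$ under a nearest point map onto $W$. For $t\in W$ and
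$r\le R$ we have $\nu'(B(t,r))\ge\nu(B(t,r/2))$, so $I_{\nu'}(t)\le M$. For $l\ge0$ put
$a_l=4^l/R$, $m_l=(Ma_l)^{-\alpha}$ and $r_l(t)=\min\{r:\nu'(B(t,r))\ge m_l\}$. Then
$r_0(t)\le R$. Since $Ma_l<\nu'(B(t,r))^{-1/\alpha}$ for $r<r_l(t)$, we also have
$\sum_la_lr_l(t)\le4/3$.

Scan $W$ in order of increasing $r_l$, and keep $t$ if it is more than $2r_l(t)$ away from
the points already kept. The resulting set $Z_l$ satisfies $d(t,Z_l)\le2r_l(t)$ on $W$, and
$Z_l=W$ for large $l$. Each $x\in Z_l$ is the unique nearest point of $Z_l$ on
$B(x,r_l(x))$. Hence $\#Z_0\le\nu(C)/m_0$ and
\begin{equation}\label{Cells}
m_{l+1}\sum_{x\in Z_{l+1}}d(x,Z_l)\le\int\big[d(y,Z_{l+1})+d(y,Z_l)\big]\,\nu'(dy)
\le4\int r_l\,d\nu' .
\end{equation}
For $t\in W$ let $t_l\in Z_l$ be its successive nearest point projections. Then
$d(t,t_l)\le2d(t,t_{l+1})+2r_l(t)$, so $\sum_la_ld(t,t_l)\le16/3$. It follows that
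$d(t,t_0)\le6R$ and $\sum_la_ld(t_l,t_{l+1})\le7$. Send both ends of each link to $Z_0$
along these projections. On the links from $Z_{l+1}$ to $Z_l$ use the bound
$G_1(z,r)\le arz+ra^{1-\alpha}/(\alpha-1)$ with $a=a_l/56$. By (\ref{Cells}) the cost is at
most $|\mu|/4+KM^\alpha\nu(C)$. By (\ref{Top}), joining the ends inside $Z_0$ costs at most
$|\mu|/4+KR^\alpha\#Z_0$, which has the same bound. Rigidity gives
$|\mu|\le KM^\alpha\nu(C)$.

For the lower bound, let $F$ be finite, and let $\cM_F$ be the infimum of $\max_FI_\nu$ over
probability measures with support $F$. Let $F$ increase to a dense set, and take a weak
limit $\nu$ of almost optimal measures. The portmanteau theorem and Fatou's lemma give
$I_\nu\le\sup_F\cM_F$ on the dense set. This extends to $T$, because $R_h$ is locally
constant and $B(t,r)\supset B(t',r-d(t,t'))$. So it suffices to bound $\cM_F$.

Since $I_\nu$ is convex in $\nu$, the minimax theorem gives a probability measure $\nu_0$ on
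$F$ with $\int I_\nu\,d\nu_0\ge\cM_F$ for all $\nu$ with support $F$. Take such a $\nu$ with
$\nu\ge\nu_0/2$, and let $\xi$ have law $\nu$. Then $\E I_\nu(\xi)\ge\cM_F/2$. Put
\[
X(t)=\int_0^{R_h(\xi)}1\{r>2d(t,\xi)\}\,\nu(B(\xi,r))^{-1/\alpha}\,dr .
\]
If $d(s,\xi)\le d(t,\xi)$, then $|X(s)-X(t)|\le2d(s,t)\,\nu(B(s,d(s,\xi)))^{-1/\alpha}$.
Also $\P(\nu(B(s,d(s,\xi)))<\ep)\le\ep$ for all $s$ and $\ep$. Thus $X/4$ satisfies
(\ref{HypC}). Now $X(\xi)=I_\nu(\xi)$, and $X(\xi^*)=0$ by (\ref{Partner}). So
$\omega_X(F',h)\ge I_\nu(\xi)/2$ for a finite set $F'$. Integrating the upper bound of
Theorem \ref{ThmC} (i) over $u$ gives $\cM_F\le K\sigma_\alpha(h)$.
\end{proof}

\begin{example}
Let $T=[0,1]^N$ and $d(s,t)=\max_j|s_j-t_j|^{H_j}$ with $0<H_j\le1$, and let
$\alpha>Q=\sum_j1/H_j$. Balls of small radius $h$ have Lebesgue measure of order $h^Q$, and
every probability measure gives mass at most $Kh^Q$ to one of them. So $\cM(h)$ is of order
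$h^{1-Q/\alpha}$. Therefore
\[
w(h)=h^{1-Q/\alpha}\big(\log(1/h)\big)^{1/\alpha}\big(\log\log(1/h)\big)^{(1+\ep)/\alpha}
\]
is an upper function of all fields satisfying (\ref{HypC}) with $\tau(a)=a^{-\alpha}$ if and
only if $\ep>0$. In the self-similar isotropic case, Corollary 3.7 of Xiao (2010) has the
factor $(\log1/h)^{(2+\ep)/\alpha}$.
\end{example}

\subsection{Stable random fields of index $\alpha<1$}

For $\alpha<1$ the natural distance of an S$\alpha$S field is the $\alpha$-th power of the
scale parameter of its increments. This leads to a larger class of fields than (\ref{HypC}).
For a finite set $F$, let $\ell(F,h)$ be the total length of the links of length at most $h$
in a minimal spanning tree of $F$. Put $\ell(h)=\sup_F\ell(F,h)$.

\begin{theorem}\label{ThmD}
Let $(T,d)$ be a compact metric space, $0<\alpha<1$, and let $w$ be any modulus. If
\begin{equation}\label{TestD}
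\sum_{k\ge0}2^{k\alpha}\ell(h_k)<\infty,
\end{equation}
then $w$ is an upper function of every field with $\P(\Delta_eX>u)\le K|e|u^{-\alpha}$ for
all $e$ and $u$. This includes every S$\alpha$S field for which $X(s)-X(t)$ has scale
parameter at most $d(s,t)^{1/\alpha}$. If the series diverges, then $w$ fails for one such
S$\alpha$S field.
\end{theorem}

We use two facts from Samorodnitsky and Taqqu (1994, Section 9.5 and Theorem 10.2.3). A
countable family of integrals $\int f_i\,dM$, where $M$ is an S$\alpha$S random measure with
control measure $\m$, is bounded with probability zero or one. In the second case
$\int\sup_i|f_i|^\alpha\,d\m<\infty$.

\begin{proof}
Two points of $F$ at distance at most $h$ are joined in a minimal spanning tree by links of
length at most $h$. Summing over those links, we get
\[
\P\big(\omega_X(F,h)\ge u\big)\le\sum_e\E\min\{1,\Delta_eX/u\}\le K\ell(h)\,u^{-\alpha}.
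\]
So (\ref{TestD}) implies (\ref{BC}), and $w$ is an upper function.

For the converse, construct the moats of a finite set $F$ with $b=\diam F$. Each
$4r$-component is a tree of $r$-components, connected by the links of the minimal spanning
tree with length in $(r,4r]$. For $r=b4^{-j}$, $j\ge1$, root this tree at the component
which meets $A^{j-1}$. This matches the links of the minimal spanning tree with the points
$x$ such that $r_x<b$. The link $e_x$ matched with $x$ has $|e_x|\le4r_x$, and exactly one of
its ends is in $\Gamma_x$. For $v\in J_x$ put $f_{x,v}=w(|e_x|)\,1\{d_x\le v\}$. Let $\m_F$
give these functions the weights $w(|e_x|)^{-\alpha}\,dv$. Then $\|f_{x,v}\|_{w,F}\ge1$ and
\[
|\m_F|\ge\frac1{48}\sum_x|e_x|\,w(|e_x|)^{-\alpha}\ge c\sum_{k\ge0}2^{k\alpha}\ell(F,h_k).
\]
For $e=\{s,t\}$, the integral $\int(\Delta_ef)^\alpha\,d\m_F$ is the sum over $x$ of the
length of the part of $J_x$ between $d_x(s)$ and $d_x(t)$. By Lemma \ref{Moats} (ii), the
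points with $r_x\ge12|e|$ contribute at most $|e|$. By (iii), the others contribute at most
$8|e|/3$. So the integral is at most $4|e|$.

If $F\subset F'$, then $\ell(F,h)\le2\ell(F',h)$. To see this, tour the tree of each
$h$-component of $F'$ and skip the points outside $F$, measuring lengths in the metric
$d\wedge h$. Hence, when the series diverges, there are finite sets $F_i$ with
$|\m_{F_i}|\ge2^i$, $i\ge1$. Let $\m=\sum_i2^{-i-2}\m_{F_i}$, regarded as a measure on the
disjoint union of the parameter sets, and let $D=\bigcup_iF_i$. With $M$ as above and a
fixed $t_0\in T$, put $X(t)=\int(f(t)-f(t_0))\,M(df)$. Its increments have scale parameter
at most $d(s,t)^{1/\alpha}$, and $\int\|f\|_{w,D}^\alpha\,d\m=\infty$. By the two facts
above, $\|X\|_{w,D}=\infty$ a.s.
\end{proof}

\end{document}
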